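# Macdonald's polynomials as traces of intertwining operators: a proof by reduction to $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

This paper gives a short proof of the theorem of Etingof and Kirillov which realizes Macdonald's polynomials of type $A$ as traces of intertwining operators. Let $k$ be a positive integer, and let $U$ be the $q$-analogue of $S^{(k-1)n}\mathbb C^n$. For each dominant weight $\lambda$ of $\mathfrak{sl}_n$ there is an intertwiner
$$L_{\lambda+(k-1)\rho}\to L_{\lambda+(k-1)\rho}\otimes U,$$
unique up to a factor. Its weighted trace $\varphi_\lambda$ is called a generalized character. With the natural normalization, the theorem states that
$$\varphi_0=\prod_{j=1}^{k-1}\prod_{\beta\in R^+}\bigl(e^{\beta/2}-q^{2j}e^{-\beta/2}\bigr),\qquad \varphi_\lambda=\varphi_0\,P_\lambda(q,q^k).$$
This is Theorem 1 with the Main Lemma in [EK], and Theorem 4.2.3 with Proposition 4.2.2 in Kirillov's dissertation [K].

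The proofs in [EK] and [K] have three parts. The first is an orthogonality relation for the traces. The second is an induction over tensor product decompositions, which shows that $\varphi_\lambda/\varphi_0$ is a symmetric polynomial. The third and longest is the product formula for $\varphi_0$, where the difficulty lies in the non-simple roots.

In [EK] these roots are reached by factoring $\varphi_0\bar\varphi_0$. This leaves an ambiguity between $q^{2j}$ and $q^{-2j}$, which is removed by computing the lowest coefficient of $\varphi_0$ with the universal $R$-matrix. In [K] they are reached through traces twisted by arbitrary polynomials in the lowering operators, deformed root vectors, and a coprimality argument at $q=1$. There are also approaches through radial parts of central elements [Mi] and through traces over Verma modules [ES].

We replace the second and third parts by one observation. Divide $\varphi_\lambda$ by the expected product, as a formal series. A calculation in $\mathfrak{sl}_2$ shows that the quotient is invariant under each simple reflection. A Weyl group invariant series with highest term $e^\lambda$ is finite, and it equals $1$ if $\lambda=0$. So divisibility, symmetry and the product formula all follow at once. We need no $R$-matrix, no root vectors for non-simple roots, no unique factorization and no induction on $\lambda$. The same proof works at $q=1$ and gives the Jack polynomials.

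Several ingredients are known. The orthogonality argument, and the recursion in the first half of Proposition 2.2.1, come from [EK]. Symmetry of trace functions under a deformed Weyl group action was established for general $U$ by Etingof and Varchenko [EV], using Verma modules; see also Balagović [B]. Proposition 2.2.1 is an elementary scalar instance of that symmetry. Reduction to rank one is also used for quantum spherical functions [Me], and our treatment of invariant series is modelled on the proof of the Weyl–Kac formula [Ka, Chapter 10]. What appears to be new is the direct calculation of the symmetry and its use in place of the two longer parts of the earlier proofs. We quote only the textbook facts listed in Section 1.1; everything else is proved.

## 1. BASIC DEFINITIONS

Here we fix notation and state the standard facts used later.

### 1.1 The quantum group and its representations

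Let $R$ be the root system of type $A_{n-1}$, $n\ge2$, with $(\alpha,\alpha)=2$ for all roots. The symbols $R^+$, $\alpha_i$, $Q^+$, $P$, $P^+$, $\rho$, $W$ have their usual meaning, and $\mu\le\lambda$ means $\lambda-\mu\in Q^+$. For a simple root $\alpha$, the reflection $s_\alpha$ permutes $R^+\setminus\{\alpha\}$, and $s_\alpha\rho=\rho-\alpha$. Each $W$-orbit in $P$ contains exactly one dominant weight. Only finitely many dominant weights lie below a given one, and none lies strictly below $0$.

The ground field is $\mathbb C_q=\mathbb C(q^{1/2n})$, and $[a]=(q^a-q^{-a})/(q-q^{-1})$. Let $U_q=U_q\mathfrak{sl}_n$ have the standard generators $E_i,F_i,K_i^{\pm1}$, with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i. \tag{1.1.1}$$
In the notation of [K] these are $E_i=e_iq^{h_i/2}$, $F_i=q^{-h_i/2}f_i$, $K_i=q^{h_i}$, so the modules and intertwiners are the same as there.

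All modules are finite-dimensional and have a weight decomposition $V=\bigoplus_{\mu\in P}V[\mu]$, with $K_i$ acting on $V[\mu]$ by $q^{(\mu,\alpha_i)}$. We use the following facts [J, Chapters 2, 3 and 5].

**(A)** Every module is a direct sum of irreducible highest weight modules $L_\nu$, $\nu\in P^+$. Their characters satisfy
$$\delta\cdot\operatorname{ch}L_\nu=\sum_{w\in W}(-1)^{l(w)}e^{w(\nu+\rho)},\qquad \delta=e^\rho\prod_{\beta\in R^+}(1-e^{-\beta}).$$

**(B)** Over the subalgebra generated by the $F_i$, the module $L_\nu$ is generated by its highest weight vector $v_\nu$, with defining relations $F_i^{(\nu,\alpha_i)+1}v_\nu=0$. In any module, a vector of weight $\nu$ killed by all $E_i$ is the image of $v_\nu$ under a unique homomorphism.

**(C)** For a fixed simple root $\alpha=\alpha_i$, every module is a direct sum of *$\alpha$-strings*. An $\alpha$-string has a basis $v_0,\dots,v_N$, where $v_a$ has weight $\eta-a\alpha$ for some $\eta$ with $(\eta,\alpha)=N$, and
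$$F_iv_a=v_{a+1},\qquad E_iv_a=[a][N+1-a]\,v_{a-1}\qquad(v_{-1}=v_{N+1}=0).$$

**(D)** The involution $\omega\colon E_i\mapsto-F_i,\ F_i\mapsto-E_i,\ K_i\mapsto K_i^{-1}$ is an algebra automorphism that reverses the coproduct. Write $V^\omega$ for $V$ with the action twisted by $\omega$. Then $V^\omega[\mu]=V[-\mu]$, and the flip identifies $(V\otimes V')^\omega$ with $V'^\omega\otimes V^\omega$. By (A), $V^\omega$ is isomorphic to both duals of $V$. Hence there is a nondegenerate invariant pairing $V\otimes V^\omega\to\mathbb C_q$, and $L_\nu\otimes L_{\nu'}^\omega$ contains the trivial module only if $\nu=\nu'$.

We also allow $q=1$. In that case $U_q$ stands for $U\mathfrak{sl}_n$, the field is $\mathbb C$, $K_i=1$ and $[a]=a$.

### 1.2 Macdonald's polynomials

Fix an integer $k\ge1$ and put $\ell=k-1$. On the group algebra $\mathbb C_q[P]$, let the bar be the $\mathbb C_q$-linear involution $\overline{e^\mu}=e^{-\mu}$, and let $[\ ]_0$ be the coefficient of $e^0$. Set
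$$\Delta_k=\prod_{\beta\in R}\prod_{j=0}^{k-1}(1-q^{2j}e^\beta),\qquad \langle f,g\rangle_k=\frac1{|W|}\,[f\bar g\,\Delta_k]_0 .$$
In particular, $\Delta_1=\delta\bar\delta$. For $\lambda\in P^+$ let $m_\lambda=\sum_{\mu\in W\lambda}e^\mu$.

**Definition 1.2.1** (see [M]). Macdonald's polynomial $P_\lambda=P_\lambda(q,q^k)$ is the element of the form
$$m_\lambda+\sum_{\mu\in P^+,\ \mu<\lambda}c_{\lambda\mu}m_\mu \tag{1.2.1}$$
that is orthogonal to $m_\mu$ for all dominant $\mu<\lambda$.

The Gram matrix of any finite set of orbitsums is polynomial in $q$. It is positive definite at $q=1$, where $\Delta_k=|\delta|^{2k}$ on the compact torus, so it is invertible. Thus $P_\lambda$ exists and is unique. Consequently, *a pairwise orthogonal family of the form (1.2.1) must be the family $P_\lambda$.*

We follow the parameter convention of [K]; in Macdonald's notation the parameters are $(q^2,q^{2k})$.

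## 2. GENERALIZED CHARACTERS

We now define the traces and prove two properties of them. Section 2.2 contains the main calculation. Sections 2.1 and 2.3 reproduce known arguments, so that the proof is complete.

### 2.1 Weighted traces of intertwiners

Let $U$ be the irreducible module with the same character as $S^{\ell n}\mathbb C^n$. Its weight spaces are one-dimensional. For a root $\alpha$ and an integer $j$, the weight $j\alpha$ occurs in $U$ exactly when $|j|\le\ell$. Fix a nonzero $u_0\in U[0]$. Then $\bigoplus_jU[j\alpha_i]$ is a single $\alpha_i$-string with $u_0$ in the middle, so
$$F_i^{\,j}u_0\ne0\iff j\le\ell\iff E_i^{\,j}u_0\neq0. \tag{2.1.1}$$

For a linear operator $A$ on $V$ that preserves weights, put
$$\operatorname{tr}A=\sum_{\mu\in P}e^\mu\operatorname{Tr}_{V[\mu]}A\ \in\ \mathbb C_q[P].$$
If $B$ raises weights by $\alpha_i$, then $\operatorname{Tr}_{V[\mu-\alpha_i]}(F_iB)=\operatorname{Tr}_{V[\mu]}(BF_i)$. In other words,
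$$\operatorname{tr}(F_iB)=e^{-\alpha_i}\operatorname{tr}(BF_i). \tag{2.1.2}$$

**Definition 2.1.1.** Let $\Phi\colon V\to V\otimes U$ be an intertwiner, and write its component in $V\otimes U[0]$ as $v\mapsto\Phi_0v\otimes u_0$. The generalized character of $\Phi$ is $\chi_\Phi=\operatorname{tr}\Phi_0$.

The other components of $\Phi$ shift the weights of $V$ and so have zero trace. Thus this agrees with the $U$-valued trace of [K] under the identification $u_0\mapsto1$.

The next lemma is a case of the classical description of tensor product multiplicities [PRV].

**Lemma 2.1.2.** *Let $\nu\in P^+$. If $\nu-\ell\rho\in P^+$, the intertwiners $L_\nu\to L_\nu\otimes U$ form a line, and exactly one of them satisfies $\Phi_0v_\nu=v_\nu$. Otherwise there are no nonzero intertwiners.*

*Proof.* Let $\mathcal B$ be the Hopf subalgebra generated by the $E_i$ and $K_i^{\pm1}$, and let $\mathbb C_\nu$ be its one-dimensional module of weight $\nu$. By (B) and duality,
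$$\operatorname{Hom}_{U_q}(L_\nu,L_\nu\otimes U)=\operatorname{Hom}_{\mathcal B}(\mathbb C_\nu,L_\nu\otimes U)=\operatorname{Hom}_{\mathcal B}(L_\nu^*\otimes\mathbb C_\nu,U),$$
where all maps preserve weights. On $L_\nu^*\otimes\mathbb C_\nu$ the element $E_i$ acts as $E_i\otimes1$. By (B) and (D), this module is generated over the $E_i$ by the weight zero vector $\xi=v_\nu^*\otimes1$, with defining relations $E_i^{(\nu,\alpha_i)+1}\xi=0$.

Hence $\Phi\mapsto(v_\nu^*\otimes1)\Phi v_\nu$ identifies the space of intertwiners with
$$\{u\in U[0]:\ E_i^{(\nu,\alpha_i)+1}u=0\text{ for all }i\}.$$
Now apply (2.1.1). ∎

For $\lambda\in P^+$, let $\Phi^\lambda$ be the normalized intertwiner with $\nu=\lambda+\ell\rho$, and put $\varphi_\lambda=\chi_{\Phi^\lambda}$. Then
$$\varphi_\lambda=e^{\lambda+\ell\rho}+\text{terms }e^\mu\text{ with }\mu<\lambda+\ell\rho. \tag{2.1.3}$$

### 2.2 Symmetry under a simple reflection

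For $\beta\in R^+$ put
$$\Theta_\beta=\prod_{j=1}^{\ell}(1-q^{2j}e^{-\beta}).$$

**Proposition 2.2.1.** *Let $\Phi\colon V\to V\otimes U$ be an intertwiner and let $\alpha$ be a simple root. Then $\chi_\Phi=e^{\ell\rho}\,\Theta_\alpha\,g$ for some $s_\alpha$-invariant $g\in\mathbb C_q[P]$.*

*Proof.* Let $E,F$ be the generators attached to $\alpha$. For $0\le j\le\ell$, the vector $u_j=F^ju_0$ spans $U[-j\alpha]$. Write the component of $\Phi$ in $V\otimes U[-j\alpha]$ as $v\mapsto\Phi_jv\otimes u_j$. The operator $\Phi_j$ raises weights by $j\alpha$.

Compare the coefficients of $u_j$ in $\Phi F=\Delta(F)\Phi$, and those of $u_\ell$ in $\Phi E=\Delta(E)\Phi$. Since $U[-(\ell+1)\alpha]=0$, formulas (1.1.1) give
$$\Phi_{j-1}=\Phi_jF-q^{2j}F\Phi_j\quad(1\le j\le\ell),\qquad\qquad \Phi_\ell E=E\,\Phi_\ell. \tag{2.2.1}$$

Multiply the first relation by $F^{j-1}$ on the right and take traces. By (2.1.2),
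$$\operatorname{tr}(\Phi_{j-1}F^{j-1})=(1-q^{2j}e^{-\alpha})\operatorname{tr}(\Phi_jF^j).$$
Therefore $\chi_\Phi=e^{\ell\rho}\Theta_\alpha g$, where $g=e^{-\ell\rho}\operatorname{tr}(\Phi_\ell F^\ell)$.

To compute $g$, decompose $V$ into $\alpha$-strings. Only the diagonal blocks of $\Phi_\ell$ contribute. Consider the block on a string $v_0,\dots,v_N$ with highest weight $\eta$. It raises weights by $\ell\alpha$, so it sends $v_N$ to $cE^\ell v_N$ for some scalar $c$. It commutes with $E$ by (2.2.1), and $v_N$ generates the string under $E$. So the block equals $cE^\ell$. By (C), the string contributes to $g$ the sum
$$c\sum_{\substack{a,b\ge0\\ a+b=N-\ell}}\ \prod_{j=1}^{\ell}[a+j][b+j]\cdot e^{\eta-a\alpha-\ell\rho}. \tag{2.2.2}$$
The coefficients are symmetric in $a$ and $b$, and
$$s_\alpha(\eta-a\alpha-\ell\rho)=\eta-(N-\ell-a)\alpha-\ell\rho=\eta-b\alpha-\ell\rho .$$
Thus each sum (2.2.2) is $s_\alpha$-invariant, and so is $g$. ∎

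### 2.3 Orthogonality

**Proposition 2.3.1** ([EK]). *If $\lambda\ne\mu$, then $[\varphi_\lambda\bar\varphi_\mu\Delta_1]_0=0$.*

*Proof.* Put $V=L_{\lambda+\ell\rho}$ and $V'=L_{\mu+\ell\rho}$. By (D), $\Phi^\mu$ is also an intertwiner $V'^\omega\to U^\omega\otimes V'^\omega$. Choose a nondegenerate invariant pairing $\pi\colon U\otimes U^\omega\to\mathbb C_q$. It pairs the line $U[0]$ with itself, so we may assume $\pi(u_0\otimes u_0)=1$. Consider the endomorphism
$$\Psi=(1\otimes\pi\otimes1)(\Phi^\lambda\otimes\Phi^\mu)$$
of the module $V\otimes V'^\omega$. In a product of weight bases, only the $u_0$-components of $\Phi^\lambda$ and $\Phi^\mu$ give diagonal entries. Since $\omega$ reverses weights, $\operatorname{tr}\Psi=\varphi_\lambda\bar\varphi_\mu$.

By Schur's lemma, $\operatorname{tr}\Psi$ is a linear combination of the characters $\operatorname{ch}L_\nu$ of the constituents of $V\otimes V'^\omega$. None of these has $\nu=0$, by (D). For $\nu\neq0$ the orbits of $\nu+\rho$ and $\rho$ are disjoint, so (A) gives
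$$[\operatorname{ch}L_\nu\cdot\delta\bar\delta]_0=\sum_{w,w'\in W}(-1)^{l(w)+l(w')}\,[e^{w(\nu+\rho)-w'\rho}]_0=0 .\qquad∎$$

## 3. MACDONALD'S POLYNOMIALS AS GENERALIZED CHARACTERS

We now combine the two propositions. Put
$$D=e^{\ell\rho}\prod_{\beta\in R^+}\Theta_\beta=\prod_{j=1}^{k-1}\prod_{\beta\in R^+}\bigl(e^{\beta/2}-q^{2j}e^{-\beta/2}\bigr).$$

**Theorem 3.1** (Etingof–Kirillov). *Let $n\geq2$ and $k\ge1$. Then $\varphi_0=D$. For every $\lambda\in P^+$, the trace $\varphi_\lambda$ is divisible by $\varphi_0$ in $\mathbb C_q[P]$, and*
$$\varphi_\lambda/\varphi_0=P_\lambda(q,q^k).$$

*Proof.* Expand each $\Theta_\beta^{-1}$ as a power series in $e^{-\beta}$. By (2.1.3), we obtain a formal series
$$f_\lambda=\varphi_\lambda/D=\sum_{\mu\le\lambda}c_\mu e^\mu,\qquad c_\lambda=1 .$$
Set $c_\mu=0$ for all other $\mu\in P$.

Let $\alpha$ be a simple root. By Proposition 2.2.1,
$$f_\lambda=g\prod_{\beta\in R^+\setminus\{\alpha\}}\Theta_\beta^{-1},$$
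where $g$ is a finite $s_\alpha$-invariant sum. The reflection $s_\alpha$ permutes $R^+\setminus\{\alpha\}$, and so it permutes the series $\Theta_\beta^{-1}$ in this product. Hence $c_{s_\alpha\mu}=c_\mu$ for all $\mu$.

The simple reflections generate $W$, so the coefficients are constant on $W$-orbits. Therefore
$$f_\lambda=m_\lambda+\sum_{\mu\in P^+,\ \mu<\lambda}c_\mu m_\mu .$$
This is a finite sum of the form (1.2.1). For $\lambda=0$ it reads $f_0=1$, that is, $\varphi_0=D$. Thus $\varphi_\lambda=\varphi_0f_\lambda$ in $\mathbb C_q[P]$.

Finally, $D\bar D\Delta_1=\Delta_k$. For $\lambda\ne\mu$, Proposition 2.3.1 gives
$$\langle f_\lambda,f_\mu\rangle_k=\frac1{|W|}\,[\varphi_\lambda\bar\varphi_\mu\Delta_1]_0=0 .$$
By Section 1.2, $f_\lambda=P_\lambda$. ∎

**Example.** For $n=2$ and $\lambda=d\alpha/2$, the module $L_{\lambda+\ell\rho}$ is a single string, with $N=d+\ell$. Formula (2.2.2) then shows that $P_\lambda$ is proportional to
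$$\sum_{a+b=d}\ \prod_{j=1}^{k-1}[a+j][b+j]\cdot e^{(b-a)\alpha/2}.$$
This is the familiar expression for the continuous $q$-ultraspherical polynomial.

**Remark.** Every step above is valid at $q=1$. There $D=\delta^{k-1}$, and Definition 1.2.1 is the orthogonality characterization of the Jack polynomials. So we also obtain the classical form of the theorem [K, Proposition 3.2.2 and Theorem 3.2.3], without computing the radial part of the Casimir element.
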